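\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{On the storage--bandwidth tradeoff of exact repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tradeoff between storage and repair bandwidth for exact-repair regenerating codes with arbitrary, possibly nonlinear, encoding and repair maps. Elyasi and Mohajer conjectured that this tradeoff is attained by their cascade codes, and Tian recently proved it when the repair degree $d$ equals the retrieval degree $k$. We address the case $d>k$. For all $(n,k,d)$ we determine which points of the cutset bound are attainable under exact repair, settling the case left open by Shah, Rashmi, Kumar, and Ramchandran in 2012. We also find the entire tradeoff for $k=4$, and show that every cascade code is optimal for $k\le 6$.

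For general parameters we prove an asymptotic form of the conjecture: the storage overhead of the cascade code of mode $\mu$ exceeds the minimum by a factor of at most $1+O(\sqrt{\log\mu/\mu})$, uniformly in $n$, $k$, and $d$. We do not prove the exact form of the conjecture for $d>k\ge5$.
\end{abstract}

\section{Introduction}
A regenerating code spreads a file over $n$ storage nodes so that a lost node can be rebuilt from a small amount of data supplied by the survivors. Two costs compete in the design of such a code: the size of a node and the amount of data moved during repair. Their optimal balance was found in \cite{Dimakis} for functional repair, in which the new node may differ from the old one. This paper is concerned with exact repair, in which it may not.

We use the following model. The file $\cF$ is uniform on a set of size $2^M$, and node $i$ stores a function $W_i$ of the file that takes at most $2^l$ values. For given $k\le d\le n-1$, an $(n,k,d)$ code has two properties:
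\begin{itemize}
\item (\emph{Data retrieval}) The contents of any $k$ nodes determine $\cF$.
\item (\emph{Exact repair}) For any node $f$ and any $d$ other nodes, called helpers, $W_f$ is determined by $d$ messages. Each message is a function of the contents of one helper and takes at most $2^\beta$ values.
\end{itemize}
None of these maps is assumed to be linear. Let $\cR$ be the closure of the set of pairs $(l/M,\beta/M)$ attained by $(n,k,d)$ codes. Stacking codes that store independent files shows that $\cR$ is convex. A code is \emph{optimal} if no other point of $\cR$ is at least as good in both coordinates. Throughout we write
$$
r=d-k+1,\qquad s=d-k,\qquad \rho=kl-M,\qquad \delta=l-r\beta ,
$$
and call $\rho$ the \emph{storage overhead}. The cutset bound of \cite{Dimakis} reads
\begin{equation}\label{eq:cutset}
M\le\sum_{i=0}^{k-1}\min\{l,(d-i)\beta\},\qquad\text{equivalently,}\qquad
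\rho\ge\sum_{i=0}^{k-1}\max\{\delta-i\beta,0\}.
\end{equation}
The curve on which \eqref{eq:cutset} is an equality runs from the minimum storage (MSR) point $\delta=0$ to the minimum bandwidth (MBR) point $\delta=(k-1)\beta$.

\subsection{Exact repair and the cutset bound}
Both ends of the cutset curve belong to $\cR$. Shah et al.\ \cite{Shah} showed that for $k\ge3$ no exact-repair code lies on the rest of it, except possibly in the window
\begin{equation}\label{eq:window}
0\le \delta\le \beta/(r+1)
\end{equation}
next to the MSR point. Tian \cite{Tian14} found $\cR$ for $(4,3,3)$ codes, and Sasidharan et al.\ \cite{Sasidharan} proved that $\cR$ differs from the cutset region for all $k\ge3$. Their bounds, together with the codes of \cite{Senthoor}, give the tradeoff for $k=3$ and an optimal interior point for $k=4$. Other outer bounds appear in \cite{MT,Duursma}. For $k=d$ the tradeoff was found for linear codes in \cite{PK,Duursma}, and for all codes in the recent work of Tian \cite{Tian26}. For $4\le k<d$ these works do not determine how much of the window \eqref{eq:window} is attainable.

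\subsection{Cascade codes}
The best known codes are due to Elyasi and Mohajer; an algebraic construction with the same parameters is given in \cite{DLW}.
\begin{theorem}[\cite{EM}, Theorem 1]\label{thm:EM}
For all $k\le d<n$ and every \emph{mode} $\mu\in\{1,\dots,k\}$ there is an $(n,k,d)$ code over a finite field whose parameters, counted in field symbols, are
$$
l_\mu=\sum_{i=0}^{\mu}s^{\mu-i}\binom ki,\qquad
\beta_\mu=\sum_{i=1}^{\mu}s^{\mu-i}\binom{k-1}{i-1},\qquad
M_\mu=kl_\mu-\binom k{\mu+1}.
$$
\end{theorem}
Mode $1$ is the MBR point, mode $k$ is the MSR point, and mode $k-1$ also lies on the cutset curve. It is conjectured in \cite{EM} that these $k$ points are the corners of $\cR$.

\subsection{Intermediate processing}
One of our lemmas resembles a bound from the study of node repair on graphs by Patra and Barg \cite{PB22,PB24}. They merge a group of at least $r$ helpers into a single source, which may process its repair data in any way, and show that this source must still deliver the part of the file that is missing from $k-1$ other nodes \cite[Theorem III.1]{PB24}. In their work the bound limits the savings from \emph{intermediate processing} (IP) in a network.

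Our lemma uses a similar cut in a fully connected system, with two differences. The merged group delivers only a partial, possibly noisy, observation of its contents, and we follow the effect of this observation on several failed nodes at once. The observation is paid for once, but it helps every failed node whose messages it overlaps. This lets us turn an overlap among the messages of one helper into an overlap $r$ times as large at another node, and the step can be repeated. A related geometric progression was found for the repair subspaces of linear MSR codes in \cite{Goparaju}.

\subsection{Overview of the results}
In Section~\ref{sec:IP} we define a measure of overlap and prove the lemma just described.

In Section~\ref{sec:ends} we combine it with the conditional copying step of \cite{Tian26}. For all parameters we find the boundary of $\cR$ between modes $1$ and $2$ and between modes $k-2$ and $k$, which gives the complete tradeoff for $k=4$. We deduce that, apart from the MBR point, the attainable part of the cutset curve is exactly
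$$
0\le\delta\le\frac{\beta}{1+r+\dots+r^{k-2}}
$$
(Theorem~\ref{thm:cutset}). For $d>k$ this is exponentially shorter in $k$ than the window \eqref{eq:window}.

In Section~\ref{sec:interior} we turn to the remaining modes. The main new tool is Lemma~\ref{lem:greedy}, which produces an overlap among all the messages of a node by revealing information in a greedy order. We use it to show that the overhead of cascade codes is asymptotically optimal for all $k$ and $d$ (Theorem~\ref{thm:overhead}), and that mode $3$ is always optimal (Theorem~\ref{thm:mode3}).

\section{A Cut Bound with Partial Information}\label{sec:IP}
In this section we fix our conventions, rewrite the parameters of cascade codes, and prove the only lemma that uses the data retrieval property.

\subsection{Conventions}
In proving outer bounds we may delete nodes and assume that $n=d+1$. Let $S_i^f$ be the message sent by node $i$ for the repair of $f$, and put $S_i^i=W_i$. For sets of nodes, $W_A=(W_i)_{i\in A}$ and $S_A^B=(S_i^f)_{i\in A,f\in B}$.

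Following \cite{Tian14}, we stack $n!$ independent copies of the code, one for each permutation of the nodes. This multiplies $M,l,\beta$ by $n!$, which does not affect our homogeneous inequalities. Afterwards, permuting the nodes changes the joint law of the array $(S_i^f)$ only by reordering the components within each entry. We assume this symmetry from now on.

All auxiliary variables are finite and are defined on extensions of the probability space. A \emph{copy of $Y$ over $A$} is a variable $Y'$ such that $(A,Y')$ is distributed as $(A,Y)$, and $Y'$ is independent of all previously defined variables given $A$ \cite{ZY}. If $X_j$, $j\in J$, are successive copies of some variables over $W_j$, and $Z$ was defined before them, then
\begin{equation}\label{eq:copies}
I(\cF;X_J|Z)\le\sum_{j\in J}I(W_j;X_j),
\end{equation}
because $H(X_J|Z)\le\sum_jH(X_j)$ and $H(X_J|\cF,Z)=\sum_jH(X_j|W_j)$.

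Our bounds are expressed through the linear forms
$$
\chi_t(\lambda)=t\delta-\lambda\rho=\lambda M-(k\lambda-t)l-tr\beta .
$$
For $t\le k$ and $\lambda\ge1$ they are nonincreasing in $l$ and $\beta$.

The numbers $l_\mu$ and $\beta_\mu$ are the coefficients of $x^\mu$ in $(1+x)^k/(1-sx)$ and $x(1+x)^{k-1}/(1-sx)$. The first series minus $r$ times the second is $(1+x)^{k-1}$. Since $1-sx=(1+x)-rx$, the second series equals $\sum_{i\ge1}r^{i-1}x^i(1+x)^{k-1-i}$. Hence for $1\le\mu\le k-1$,
\begin{equation}\label{eq:cascade}
\rho_\mu=\binom k{\mu+1},\qquad \delta_\mu=\binom{k-1}{\mu},\qquad
\beta_\mu=\sum_{i=1}^{\mu}r^{i-1}\binom{k-1-i}{\mu-i},
\end{equation}
while $\rho_k=\delta_k=0$.

\subsection{Overlap of the repair messages}
\begin{definition}
Let $T$ be a set of $t\le k$ nodes and $i\notin T$. For real $\lambda\ge0$ put
$$
\Phi_t(\lambda)=\sup_X\Big\{\sum_{f\in T}I(S_i^f;X)-\lambda I(W_i;X)\Big\},\qquad
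\Sigma_t(\lambda)=\sum_{u=0}^{t-1}\Phi_u(\lambda).
$$
\end{definition}
By symmetry, $\Phi_t$ does not depend on $i$ or $T$. It is a functional of the kind that arises in entropic Brascamp--Lieb inequalities \cite{LCCV}. For instance, if $W_i$ consists of independent bits and each message is a subset of them, then a bit sent to $m$ nodes of $T$ contributes $\max\{m-\lambda,0\}$. We have
\begin{equation}\label{eq:basic}
\Phi_t(\lambda)\ge0,\qquad \Phi_t(0)\le t\beta,\qquad \Phi_t(\lambda)=0\ \text{ for }\lambda\ge t,\qquad
\Phi_t(1)=\sum_{f\in T}H(S_i^f)-H(S_i^T).
\end{equation}
In the last relation, $X=S_i^T$ attains the stated value, and no $X$ does better because $I(W_i;X)\ge I(S_i^T;X)$ and $H(S_i^T|X)\le\sum_fH(S_i^f|X)$.

The second quantity describes a set $T=\{1,\dots,t\}$ of nodes that repair one another with the help of side information. Let $V_f=S^f_{T\setminus\{f\}}$ be the data that $f\in T$ receives from within $T$.
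\begin{definition}
For a random variable $Z$ and real $\lambda\ge1$ put
$$
\tau(Z)=\sum_{f\in T}I(W_f;V_f,Z),\quad \nu(Z)=\sum_{j\in T}H(W_j)-H(W_T|Z),\quad
\Psi_t(\lambda)=\sup_Z\{\tau(Z)-\lambda\nu(Z)\}.
$$
\end{definition}
For a linear code, $\nu(Z)$ is the number of independent parity checks on $T$ once $Z$ is known, and $\tau(Z)$ is the number of checks usable for repair, summed over the failed nodes.

\subsection{Merging $r$ helpers}
\begin{lemma}\label{lem:IP}
For $1\le t\le k$ and $\lambda\ge1$,
$$
\Psi_t(\lambda)\ge r\,\Phi_t(\lambda)+\chi_t(\lambda).
$$
\end{lemma}
\begin{proof}
Since $\chi_t(\lambda)$ is nonincreasing in $l$ and $\beta$, we may take these to be the common entropies of the nodes and of the messages. Choose a set $K\supseteq T$ of $k$ nodes, and let $E$ be the remaining $r$ nodes. For each $e\in E$ let $X_e$ be a copy over $W_e$ of an arbitrary variable, and put $Z=(W_{K\setminus T},X_E)$.

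For $f\in T$, the pair $(V_f,Z)$ determines all the messages to $f$ except those from $E$. Therefore $H(W_f|V_f,Z)\le\sum_{e\in E}H(S_e^f|X_e)$, and
$$
\tau(Z)\ge t\delta+\sum_{e\in E}\sum_{f\in T}I(S_e^f;X_e).
$$
By data retrieval and \eqref{eq:copies},
$$
H(W_T|Z)=H(W_K|X_E)-H(W_{K\setminus T}|X_E)\ge M-\sum_{e\in E}I(W_e;X_e)-(k-t)l ,
$$
so $\nu(Z)\le\rho+\sum_{e}I(W_e;X_e)$. Subtract $\lambda$ times this inequality from the previous bound on $\tau(Z)$, and take the supremum over each $X_e$.
\end{proof}

\begin{remark}
For $t=\lambda=1$ both $\Psi_1(1)$ and $\Phi_1(1)$ vanish, and the lemma says that $r\beta\ge M-(k-1)l$. This is the IP bound for $r$ helpers in the range $\delta\le\beta$.
\end{remark}

\section{The Two Ends of the Tradeoff}\label{sec:ends}
Lemma~\ref{lem:IP} passes from overlap at the nodes outside $T$ to the quantity $\Psi_t$. In this section we pass back from $\Psi_t$ to overlap at the nodes of $T$, and then iterate.

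\subsection{Two bounds based on ordering the nodes}
The proof of the first lemma is one step of the iteration of Duursma \cite{Duursma}, in the nonlinear form found by Tian \cite{Tian26}. We add side information and keep a separate account at every node.

\begin{lemma}\label{lem:ordered}
For $1\le t\le k$ and $\lambda\ge1$ we have $\Sigma_t(\lambda-1)\ge\Sigma_t(\lambda)+\Psi_t(\lambda)$.
\end{lemma}
\begin{proof}
Fix $Z$. For $j\in T$ let $X_j$ be a copy over $W_j$ of an arbitrary variable. Put $Z'=(Z,X_T)$ and $Y_j=(Z',W_{>j})$, where $W_{>j}=(W_{j+1},\dots,W_t)$. By the chain rule and \eqref{eq:copies},
\begin{equation}\label{eq:o1}
\sum_jI(W_j;Y_j)=\nu(Z')\le\nu(Z)+\sum_jI(W_j;X_j).
\end{equation}
Fix $f\in T$. For $j<f$, the tuple $W_{>j}$ determines $W_f$, $W_{>f}$, and the messages $S_i^f$ with $j<i<f$. Applying the chain rule in decreasing order of $j$, we obtain
$$
\sum_{j<f}I(S_j^f;W_{>j}|Z')\ge I(W_f;S_1^f,\dots,S_{f-1}^f|W_{>f},Z')\ge H(W_f|W_{>f},Z')-H(W_f|V_f,Z).
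$$
The right-hand sides sum over $f$ to $\tau(Z)-\nu(Z')$. Since $I(S_j^f;Z')\ge I(S_j^f;X_j)$, it follows that
\begin{equation}\label{eq:o2}
\sum_j\sum_{f>j}I(S_j^f;Y_j)\ge\sum_j\sum_{f>j}I(S_j^f;X_j)+\tau(Z)-\nu(Z').
\end{equation}
Node $j$ is followed by $t-j$ nodes, so \eqref{eq:o1} and \eqref{eq:o2} give
\begin{align*}
\Sigma_t(\lambda-1)&\ge\sum_j\Big[\sum_{f>j}I(S_j^f;Y_j)-(\lambda-1)I(W_j;Y_j)\Big]\\
&\ge\sum_j\Big[\sum_{f>j}I(S_j^f;X_j)-\lambda I(W_j;X_j)\Big]+\tau(Z)-\lambda\nu(Z).
\end{align*}
Take the supremum over the $X_j$ and over $Z$.
\end{proof}

Combining Lemmas~\ref{lem:IP} and \ref{lem:ordered}, we obtain
\begin{equation}\label{eq:rec}
\Sigma_t(\lambda-1)\ge\Sigma_t(\lambda)+r\Phi_t(\lambda)+\chi_t(\lambda)
=\Sigma_{t+1}(\lambda)+s\Phi_t(\lambda)+\chi_t(\lambda).
\end{equation}
Lemma~\ref{lem:ordered} involves only messages sent to later nodes. The next lemma uses both directions.

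\begin{lemma}\label{lem:middle}
For $2\le t\le k$ we have $t\,\Phi_{t-1}(1)\ge2\Sigma_t(1)+\Psi_t(2)$.
\end{lemma}
\begin{proof}
Let $A_j=S_j^{\{1,\dots,j-1\}}$ and $B_j=S_j^{\{j+1,\dots,t\}}$. By the last relation in \eqref{eq:basic},
$$
t\,\Phi_{t-1}(1)=2\Sigma_t(1)+\sum_jI(A_j;B_j).
$$
Fix $Z$ and let $Y_j=(V_j,Z)$. Since $I(A_j;B_j|Y_j)\ge0$ and $A_j,B_j$ are functions of $W_j$,
\begin{align*}
I(A_j;B_j)&\ge I(A_j;Y_j)+I(B_j;Y_j)-I(W_j;Y_j)\\
&=I(W_j;Y_j)-I(W_j;Y_j|A_j)-I(W_j;Y_j|B_j).
\end{align*}
The first terms sum to $\tau(Z)$. To bound the others, put $\kappa(J)=\sum_{i\in T}H(S_i^J)-H(S_T^J|Z)$ for $J\subseteq T$. Then $\kappa(\emptyset)=0$ and $\kappa(T)=\nu(Z)$, and for $j\notin J$,
\begin{align*}
\kappa(J\cup\{j\})-\kappa(J)&=\sum_{i\in T}H(S_i^j|S_i^J)-H(W_j,V_j|S_T^J,Z)\\
&\ge H(W_j|S_j^J)-H(W_j|V_j,S_T^J,Z)\ \ge\ I(W_j;Y_j|S_j^J).
\end{align*}
Adding the nodes to $J$ in increasing order gives $\sum_jI(W_j;Y_j|A_j)\le\nu(Z)$, and the decreasing order gives the same bound for $B_j$. Thus $\sum_jI(A_j;B_j)\ge\tau(Z)-2\nu(Z)$.
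\end{proof}

\subsection{Two segments of the boundary}
\begin{theorem}\label{thm:ends}
Let $k\ge3$. Every $(n,k,d)$ code satisfies
\begin{align}
\beta&\ge\sum_{t=2}^kr^{t-2}\big(t\delta-(t-1)\rho\big),\label{eq:MSRside}\\
\binom{k-1}2\beta&\ge(k-1)\delta-\rho+\Big(1+\frac{3s}k\Big)(k\delta-2\rho).\label{eq:MBRside}
\end{align}
Cascade codes of modes $k-2$ and $k-1$ meet \eqref{eq:MSRside} with equality, and those of modes $1$ and $2$ meet \eqref{eq:MBRside} with equality.
\end{theorem}
\begin{proof}
By \eqref{eq:basic}, $\Sigma_t(t-2)=\Phi_{t-1}(t-2)$ and $\Sigma_t(t-1)=0$. Hence \eqref{eq:rec} with $\lambda=t-1$ reads
$$
\Phi_{t-1}(t-2)\ge r\Phi_t(t-1)+\chi_t(t-1),\qquad 2\le t\le k.
$$
Multiply by $r^{t-2}$, sum over $t$, and use $\Phi_1(0)\le\beta$ and $\Phi_k(k-1)\ge0$. This proves \eqref{eq:MSRside}. By \eqref{eq:cascade}, $\chi_t(t-1)$ equals $1$ for mode $k-1$ and $k-t$ for mode $k-2$, and in both cases the sum in \eqref{eq:MSRside} is $\beta_\mu$.

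Next, \eqref{eq:rec} with $t=k$ and $\lambda=2$ gives $\Sigma_k(1)\ge\chi_k(2)$. Lemmas~\ref{lem:middle} and \ref{lem:IP} then give $k\Phi_{k-1}(1)\ge3\chi_k(2)$. Now \eqref{eq:rec} with $t=k-1$ and $\lambda=1$ yields
$$
\binom{k-1}2\beta\ge\Sigma_{k-1}(0)\ge\Sigma_k(1)+s\Phi_{k-1}(1)+\chi_{k-1}(1)
\ge\Big(1+\frac{3s}k\Big)\chi_k(2)+\chi_{k-1}(1),
$$
which is \eqref{eq:MBRside}. For mode $1$ we have $\beta=1$, $\chi_k(2)=0$, and $\chi_{k-1}(1)=\binom{k-1}2$. For mode $2$ we have $\beta=s+k-1$, $\chi_k(2)=\binom k3$, and $\chi_{k-1}(1)=(k-1)\binom{k-1}2-\binom k3$. Both give equality.
\end{proof}

\begin{remark}
For $k=d$ and for $k=3$ the theorem agrees with the known tradeoffs. Inequality \eqref{eq:MBRside} concerns the part of the curve studied in \cite{MT,Sasidharan}, and its proof uses triangular arrays of messages of the same kind as theirs.
\end{remark}

\begin{corollary}\label{cor:k4}
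For $k=4$ and all $n>d\ge4$, the region $\cR$ is the convex hull of the four cascade points, extended upward and to the right.
\end{corollary}
\begin{proof}
This region is contained in $\cR$ by Theorem~\ref{thm:EM} and convexity. Its two unbounded edges lie on the lines $M=4l$ and $M=(4d-6)\beta$, and the edge between modes $3$ and $4$ lies on $M=3l+r\beta$. The corresponding inequalities follow from \eqref{eq:cutset}. The two remaining edges are given by \eqref{eq:MSRside} and \eqref{eq:MBRside}.
\end{proof}

\begin{example}
For $k=4$ and $d=5$, the cascade codes have $(l,\beta,M)=(5,1,14)$, $(11,4,40)$, $(15,7,59)$, and $(16,8,64)$. The region $\cR$ is described by
$$
M\le14\beta,\quad 9M\le16l+46\beta,\quad 17M\le44l+49\beta,\quad M\le3l+2\beta,\quad M\le4l .
$$
\end{example}

\subsection{The attainable part of the cutset bound}
\begin{theorem}\label{thm:cutset}
Let $3\le k\le d<n$ and $\beta>0$. Suppose that $0\le\delta\le(k-1)\beta$ and that \eqref{eq:cutset} holds with equality. Then $(l/M,\beta/M)\in\cR$ if and only if
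$$
\delta=(k-1)\beta\qquad\text{or}\qquad \delta\le\frac{\beta}{1+r+\dots+r^{k-2}} .
$$
\end{theorem}
\begin{proof}
The first case is attained by mode $1$. Modes $k-1$ and $k$ both have $\rho=\delta$, so by \eqref{eq:cascade} the segment between them is exactly the second case.

For the converse, note that linear inequalities satisfied by all codes hold on $\cR$. If $\delta\le\beta$, then $\rho=\delta$ on the cutset curve, and \eqref{eq:MSRside} becomes $\beta\ge(1+r+\dots+r^{k-2})\delta$.

It remains to exclude $\beta<\delta<(k-1)\beta$. Choose $k'$ with $3\le k'\le k$ and $(k'-2)\beta\le\delta<(k'-1)\beta$. Given any $(d+1,k,d)$ code, keep only the files for which some fixed $k-k'$ nodes take their most frequent joint value, and delete these nodes. The result is a $(k'+r,k',k'+s)$ code with the same $l,\beta,r$ and with file size at least $M-(k-k')l$. It has the same $\delta$, and its overhead is at most $\rho$. Therefore \eqref{eq:MBRside} holds on $\cR$ with $k'$ in place of $k$, and with $s,\delta,\rho$ unchanged. At the point in question $\rho=(k'-1)\delta-\binom{k'-1}2\beta$, so
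$$
(k'-1)\delta-\rho=\binom{k'-1}2\beta,\qquad k'\delta-2\rho=(k'-2)\big((k'-1)\beta-\delta\big)>0,
$$
and the inequality fails.
\end{proof}

\begin{example}
For $(n,k,d)=(14,10,13)$ the window \eqref{eq:window} is $\delta\le\beta/5$. Its attainable part is $\delta\le\beta/87381$.
\end{example}

\section{Interior Points}\label{sec:interior}
For general $\lambda$, Lemma~\ref{lem:ordered} controls only a sum over the nodes, in which node $j$ appears with $t-j$ of its messages. To iterate Lemma~\ref{lem:IP} at the other modes, we need an overlap among all $t-1$ messages of a node. In this section we obtain such a bound and derive its consequences.

\subsection{Overlap among all the messages of a node}
We explain the idea for a linear code. A parity check that repairs $m$ nodes involves at least $m$ symbols, and one expects each of them to be sent to the other $m-1$ nodes. The difficulty is to separate these symbols from those in checks that are of little use for repair. For subspaces one could use intersections, but general random variables have none. Instead we reveal information gradually, lowering a threshold on its usefulness, as in the construction of a Harder--Narasimhan filtration.

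\begin{lemma}\label{lem:greedy}
Let $2\le t\le k$, and let $\lambda,m$ be real numbers with $1\le\lambda\le m\le t$. Then
$$
t\,\Phi_{t-1}(\lambda-1)\ge(2m-\lambda)\,\Psi_t\Big(\frac{m^2}{2m-\lambda}\Big).
$$
\end{lemma}
\begin{proof}
Fix $Z_0$, and write $\tau=\tau(Z_0)$ and $\nu=\nu(Z_0)$. We must show that
\begin{equation}\label{eq:goal}
t\,\Phi_{t-1}(\lambda-1)\ge(2m-\lambda)\tau-m^2\nu .
\end{equation}
All node indices below range over $T$.

\emph{Step 1: notation.} Let $\bar V_f=(S_j^f)_{j\in T}=(W_f,V_f)$. For a tuple $A=(A_j)_{j\in T}$ let $C(A|Z)=\sum_jH(A_j|Z)-H(A|Z)$. For a variable $Z$ that determines $Z_0$, put
$$
a=\sum_jI(W_j;Z),\quad b=\sum_{j,f}I(S_j^f;Z),\quad p=I(W_T;Z|Z_0),\quad q=\sum_fI(\bar V_f;Z|Z_0),
$$
where $b$ includes the terms $j=f$, and
$$
\xi=\nu-C(W_T|Z),\qquad \theta=\tau-\sum_fC(\bar V_f|Z).
$$
Expanding the entropies shows that $\xi=a-p$ and $\theta=b-q-c$, where
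$$
c=\sum_f\Big[\sum_jH(S_j^f)-H(\bar V_f|Z_0)\Big]-\tau
$$
does not depend on $Z$. We have $c\ge0$, since $H(\bar V_f|Z_0)\le\sum_{j\ne f}H(S_j^f)+H(W_f|V_f,Z_0)$. Moreover,
$$
C(\bar V_f|Z)\ge I(W_f;V_f|Z)\ge I(W_f;V_f,Z_0)-I(W_f;Z),
$$
and summing over $f$ gives
\begin{equation}\label{eq:credit}
\theta\le a .
\end{equation}
For real $x$ put $F_x(Z)=q-xp$ and $R_x(Z)=\theta-x\xi$. Then
\begin{equation}\label{eq:split}
F_x(Z)+R_x(Z)=b-xa-c .
\end{equation}
The contribution of node $j$ to $b-\lambda a$ is $\sum_{f\ne j}I(S_j^f;Z)-(\lambda-1)I(W_j;Z)$, so for every such $Z$,
\begin{equation}\label{eq:value}
t\,\Phi_{t-1}(\lambda-1)\ge b-\lambda a\ge F_\lambda(Z)+R_\lambda(Z).
\end{equation}

\emph{Step 2: the greedy sequence.} Choose thresholds $t=\lambda_0>\lambda_1>\dots>\lambda_L=\lambda$, one of which equals $m$, with steps $h_i=\lambda_i-\lambda_{i+1}\le\eta$. Given $Z_{i-1}$, let $Z_i$ maximize $F_{\lambda_i}$ among all variables of the form $(Z_{i-1},Y)$. The maximum is attained. Indeed, up to a constant, $F_x(Z)$ is the expectation of a continuous function of the conditional law of $W_T$ given $Z$. For each value of $Z_{i-1}$ we are thus evaluating the concave envelope of a continuous function on a simplex, and finitely many values of $Y$ suffice by Carath\'eodory's theorem.

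We claim that for all $i\ge0$, all $j$, and all $Y$,
\begin{equation}\label{eq:closed}
\sum_fI(S_j^f;Y|Z_i)\le\lambda_i\,I(W_j;Y|Z_i).
\end{equation}
For $i=0$ this is clear, because $\lambda_0=t$. For $i\ge1$, let $Y'$ be a copy of $Y$ over $(W_j,Z_i)$. Then $I(W_T;Y'|Z_i)=I(W_j;Y|Z_i)$ and $I(\bar V_f;Y'|Z_i)\ge I(S_j^f;Y|Z_i)$, and the claim follows from $F_{\lambda_i}(Z_i,Y')\le F_{\lambda_i}(Z_i)$.

\emph{Step 3: four estimates.} A subscript $i$ will denote evaluation at $Z_i$, with $F_i=F_{\lambda_i}(Z_i)$ and $R_i=R_{\lambda_i}(Z_i)$. Note that $F_0=p_0=0$, that $p_i\ge0$, and that $a_i$ is nondecreasing. We show that
\begin{align}
F_{i+1}&\ge F_i+h_ip_i,\label{eq:e1}\\
p_i&\ge R_i+(\lambda_i-1)\xi_i,\label{eq:e2}\\
R_{i+1}&\le R_i+h_i\xi_i+h_i(a_{i+1}-a_i),\label{eq:e3}\\
R_i&\ge\tau-\lambda_i\nu .\label{eq:e4}
\end{align}
Inequality \eqref{eq:e1} is the statement $F_{\lambda_{i+1}}(Z_{i+1})\ge F_{\lambda_{i+1}}(Z_i)$. Inequality \eqref{eq:e2} is \eqref{eq:credit}, because $p_i=a_i-\xi_i\ge\theta_i-\xi_i$.

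For \eqref{eq:e3}, sum \eqref{eq:closed} over $j$ with $Y=Z_{i+1}$ to get $b_{i+1}-b_i\le\lambda_i(a_{i+1}-a_i)$. By \eqref{eq:split}, passing from $Z_i$ to $Z_{i+1}$ increases $F_{\lambda_{i+1}}+R_{\lambda_{i+1}}$ by at most $h_i(a_{i+1}-a_i)$. It does not decrease $F_{\lambda_{i+1}}$, and $R_{\lambda_{i+1}}(Z_i)=R_i+h_i\xi_i$.

Inequality \eqref{eq:e4} is the usual tensorization argument. With $W_{<j}=(W_1,\dots,W_{j-1})$, the chain rule and \eqref{eq:closed} give
$$
\sum_fC(\bar V_f|Z_i)\le\sum_j\sum_fI(S_j^f;W_{<j}|Z_i)\le\lambda_i\sum_jI(W_j;W_{<j}|Z_i)=\lambda_iC(W_T|Z_i),
$$
that is, $\tau-\theta_i\le\lambda_i(\nu-\xi_i)$.

\emph{Step 4: thresholds above $m$.} We show by induction that
\begin{equation}\label{eq:high}
F_i-(m-1)R_i\ge-(m-1)\eta a_i\qquad\text{whenever }\lambda_i\ge m .
\end{equation}
For $i=0$ we have $\xi_0=a_0$, so $R_0\le a_0-ta_0\le0$ by \eqref{eq:credit}. Now let $\lambda_{i+1}\ge m$. If $R_i\ge0$, then $p_i\ge(m-1)\xi_i$: this follows from \eqref{eq:e2} when $\xi_i\ge0$, and from $p_i\ge0$ otherwise. By \eqref{eq:e1} and \eqref{eq:e3}, the left-hand side of \eqref{eq:high} then drops by at most $(m-1)\eta(a_{i+1}-a_i)$. If $R_i<0$, then \eqref{eq:e3} and $\xi_i\le a_i$ give $R_{i+1}\le\eta a_{i+1}$, while $F_{i+1}\ge0$. In both cases \eqref{eq:high} holds for $i+1$.

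\emph{Step 5: thresholds below $m$.} Put $J_i=F_i-(\lambda_i-1)R_i$. Since $\lambda_{i+1}\ge1$, inequalities \eqref{eq:e1}--\eqref{eq:e3} give
$$
J_{i+1}\ge J_i+2h_iR_i+h_i^2\xi_i-(\lambda_{i+1}-1)h_i(a_{i+1}-a_i).
$$
Both $a_i$ and $|\xi_i|$ are at most $\sum_jH(W_j)$, so the last two terms sum to $O(\eta)$, with a constant that depends only on the code. Start at the threshold $m$, where $J_i\ge-O(\eta)$ by \eqref{eq:high}, and use \eqref{eq:e4}. We obtain
$$
J_L\ge2\int_\lambda^m(\tau-x\nu)\,dx-O(\eta)=2(m-\lambda)\tau-(m^2-\lambda^2)\nu-O(\eta).
$$
Using \eqref{eq:e4} once more,
$$
F_L+R_L=J_L+\lambda R_L\ge(2m-\lambda)\tau-m^2\nu-O(\eta).
$$
Together with \eqref{eq:value}, this proves \eqref{eq:goal} as $\eta\to0$.
\end{proof}

\subsection{The storage overhead}
Write $\gamma_u(m)=r(m-u)/(k-u)$. By \eqref{eq:cascade}, the cascade code of mode $\mu\le k-1$ satisfies
\begin{equation}\label{eq:ratio}
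k\delta_\mu=(\mu+1)\rho_\mu,\qquad
\frac{r\beta_\mu}{\delta_\mu}=\sum_{i=1}^{\mu}\prod_{u=1}^i\gamma_u(\mu+1).
\end{equation}
The next proposition shows that a similar sum bounds the bandwidth of every code.

\begin{proposition}\label{prop:sum}
Suppose that an $(n,k,d)$ code has $\delta>0$ and $k\delta\ge m\rho$ for an integer $m\ge2$. Then $m\le k$, and for $1\le j\le m-1$,
$$
\frac{r\beta}{\delta}\ge y_j:=\sum_{i=1}^j\ \prod_{u=j-i+1}^j\gamma_u(m).
$$
\end{proposition}
\begin{proof}
We have $m\le k$ because $\rho\ge\delta$ by \eqref{eq:cutset}. With $y_0=0$ we have $y_j=\gamma_j(m)(1+y_{j-1})$. We prove by induction on $j$ that
\begin{equation}\label{eq:ind}
\Phi_{k-j}(x)\ge\delta(1+y_{j-1})(m-j-x),\qquad 0\le x\le m-j .
\end{equation}
The proposition follows by taking $x=0$, since $\Phi_{k-j}(0)\le(k-j)\beta$.

Put $t=k-j+1$, $m'=m-j+1$, $\lambda=x+1$, and $\lambda'=m'^2/(2m'-\lambda)$. Then $1\le\lambda\le\lambda'\le m'\le t$. We have
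$$
r\Phi_t(\lambda')\ge\frac{t\delta}{m'}\,y_{j-1}(m'-\lambda').
$$
For $j=1$ this is trivial, and for $j\ge2$ it is the induction hypothesis, because $y_{j-1}=(rm'/t)(1+y_{j-2})$. Since $k/m\le t/m'$, we also have
$$
\chi_t(\lambda')\ge t\delta-\lambda'\frac{k\delta}m\ge\frac{t\delta}{m'}(m'-\lambda').
$$
Apply Lemma~\ref{lem:greedy} with $m'$ in place of $m$, and then Lemma~\ref{lem:IP}. As $(2m'-\lambda)(m'-\lambda')=m'(m'-\lambda)$, we obtain
$$
t\,\Phi_{t-1}(\lambda-1)\ge(2m'-\lambda)\big(r\Phi_t(\lambda')+\chi_t(\lambda')\big)\ge t\delta(1+y_{j-1})(m'-\lambda),
$$
which is \eqref{eq:ind}.
\end{proof}

\begin{theorem}\label{thm:overhead}
Let $1\le\mu\le k-1$, $N=\mu+1$, and $h=\lceil2\sqrt{N\ln N}\rceil+1$. Every $(n,k,d)$ code with $\delta>0$ and $\beta/\delta\le\beta_\mu/\delta_\mu$ has overhead
$$
\rho>\frac{k\delta}{N+2h}.
$$
In particular, a code with $l/\beta=l_\mu/\beta_\mu$ has $\rho/l>\frac{N}{N+2h}\,\rho_\mu/l_\mu$.
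\end{theorem}
\begin{proof}
Suppose to the contrary that $k\delta\ge m\rho$ with $m=N+2h$. Put
$$
\epsilon=h/N,\qquad g=\gamma_1(N),\qquad \Pi_i=\prod_{u=1}^i\gamma_u(N),\qquad y=\sum_{i=1}^\mu\Pi_i .
$$
By \eqref{eq:ratio} and Proposition~\ref{prop:sum}, $m\le k$ and $y\ge y_j$ for $1\le j\le m-1$. Comparing numerators and denominators, we find
$$
\gamma_u(m)\ge(1+\epsilon)g\quad(1\le u\le h),\qquad
\gamma_{h+v}(m)\ge(1+\epsilon)\gamma_v(N)\quad(1\le v\le\mu).
$$
Keeping only the longest product in $y_{h+i}$ gives $y\ge((1+\epsilon)g)^h(1+\epsilon)^i\,\Pi_i$ for $1\le i\le\mu$. Solve for $\Pi_i$ and sum over $i$. Since $\sum_{i\ge1}(1+\epsilon)^{-i}=1/\epsilon$, we get
\begin{equation}\label{eq:g1}
(1+\epsilon)^hg^h\le1/\epsilon .
\end{equation}
Next, $y\ge y_h\ge(1+\epsilon)\sum_{i=1}^hg^i$. Also $\Pi_i\le g^i$, because $\gamma_u(N)$ is nonincreasing in $u$. If $g<1$, it follows that $y<(1-g^h)^{-1}\sum_{i=1}^hg^i$, and so
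\begin{equation}\label{eq:g2}
g^h>\epsilon/(1+\epsilon).
\end{equation}
If $g\ge1$, then \eqref{eq:g2} holds trivially.

Inequalities \eqref{eq:g1} and \eqref{eq:g2} imply $(1+\epsilon)^{h-1}<\epsilon^{-2}$. This is false for $\epsilon\ge1$. For $\epsilon<1$ we have $\ln(1+\epsilon)\ge\epsilon/2$, whence
$$
(1+\epsilon)^{h-1}\ge e^{h(h-1)/(2N)}\ge N^2\ge\epsilon^{-2},
$$
again a contradiction. The last assertion follows from \eqref{eq:ratio}.
\end{proof}

\begin{remark}
Stacking cascade codes of modes $\mu-1$ and $\mu$ gives $\rho\le k\delta/\mu$. Thus on the whole segment between them, the overhead is optimal to within the factor $(\mu+1+2h)/\mu=1+O(\sqrt{\log\mu/\mu})$, where the constant is absolute. For comparison, fix $r\ge2$ and $\omega\in(1/r,1)$, and let $\mu\sim\omega k$ with $k\to\infty$. Then $\delta_\mu<\beta_\mu$ for large $k$ by \eqref{eq:ratio}, and the cutset bound gives only $\rho\ge\delta$. Theorem~\ref{thm:overhead} shows that the minimum overhead is $(1+o(1))\delta/\omega$.
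\end{remark}

\subsection{The third mode}
Combined with the lemmas of Section~\ref{sec:ends}, Lemma~\ref{lem:greedy} also gives an exact result.

\begin{theorem}\label{thm:mode3}
For all $4\le k\le d<n$, the cascade code of mode $3$ is optimal.
\end{theorem}
\begin{proof}
Put $u=\Phi_{k-1}(2)$, $v=\Phi_{k-2}(1)$, and $P=\Sigma_{k-1}(1)$. We claim that
\begin{align*}
ku&\ge5\chi_k(16/5),\\
P&\ge\chi_k(3)+su+\chi_{k-1}(2),\\
(k-1)v&\ge2P+ru+\chi_{k-1}(2),\\
\binom{k-2}2\beta&\ge P+sv+\chi_{k-2}(1).
\end{align*}
The first line follows from Lemma~\ref{lem:greedy} with $(t,\lambda,m)=(k,3,4)$ and Lemma~\ref{lem:IP}. The second is \eqref{eq:rec} with $(t,\lambda)=(k-1,2)$, combined with the bound $\Sigma_k(2)\ge\chi_k(3)$, which is \eqref{eq:rec} with $(t,\lambda)=(k,3)$. The third follows from Lemmas~\ref{lem:middle} and \ref{lem:IP} with $t=k-1$, and the fourth is \eqref{eq:rec} with $(t,\lambda)=(k-2,1)$.

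Substituting each line into the following ones bounds $\beta$ below by a nonnegative combination of the forms $\chi_t(\lambda)$, in which $\chi_k(3)$ has positive weight. The result is an inequality $c_0M\le c_1l+c_2\beta$ with positive coefficients, so it suffices to check that mode $3$ meets it with equality. Scale the parameters of this mode so that $\rho=1$ and $\delta=4/k$. The successive lower bounds on $u$, $P$, $v$, and $\binom{k-2}2\beta$ are then
$$
\frac4k,\qquad 3+\frac{4(s-1)}k,\qquad \frac8k+\frac{12s}{k(k-1)},\qquad
\frac{12}{k(k-1)}\Big(s^2+s(k-1)+\binom{k-1}2\Big).
$$
The last number equals $\binom{k-2}2\beta_3/\binom k4$, as required.
\end{proof}

\begin{corollary}
For all $4\le k\le d<n$, the cascade codes of modes $1,2,3,k-2,k-1,k$ are optimal. In particular, for $4\le k\le6$ every cascade code is optimal.
\end{corollary}
\begin{proof}
Modes $1,2,k-2,k-1$ attain \eqref{eq:MSRside} or \eqref{eq:MBRside}, and mode $k$ attains $M\le(k-1)l+r\beta$. Each of these inequalities has the form $c_0M\le c_1l+c_2\beta$ with positive coefficients. Mode $3$ is covered by Theorem~\ref{thm:mode3}.
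\end{proof}

\section{Concluding Remarks}
(1) The exact form of the conjecture of \cite{EM} is not settled here. For $d>k\ge5$ we have not determined the boundary of $\cR$ between modes $2$ and $k-2$. The smallest such case is $k=5$, $d=6$, where we know that all five cascade codes are optimal, and only the segment between modes $2$ and $3$ is in question.

(2) Lemma~\ref{lem:greedy} uses $\Psi_t$ at a single argument, whereas Lemma~\ref{lem:middle} carries the additional term $2\Sigma_t(1)$, which is what makes \eqref{eq:MBRside} and Theorem~\ref{thm:mode3} exact. A natural next step is to decide whether
$$
t\,\Phi_{t-1}(\lambda-1)\ge2\Sigma_t(\lambda-1)+(\lambda-1)\Psi_t(\lambda)
$$
holds for all integers $\lambda\ge3$. We have not been able to prove this.

(3) The symmetrization in Section~\ref{sec:IP} replaces the entropies of the nodes and of the messages by their averages. Consequently, Theorems~\ref{thm:ends} and \ref{thm:overhead} also apply to the generalized regenerating codes of \cite{PB24}, with $\beta$ equal to the mean download per helper.

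\end{document}
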